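\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\title{The Limits of Identification in Repeated Discrete Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much preference heterogeneity can be identified when each agent makes $T$ choices from menus of at most $m$ out of $n$ alternatives. For every $n$, $m$ and $T$, we construct a largest identified random utility model, count its preferences, and characterize observational equivalence. The unrestricted model is identified exactly when $T\geq n-1$ if menus are binary, and exactly when $T\geq\lfloor n/2\rfloor$ otherwise. The fraction of preferences that an identified model can contain jumps from almost zero to almost one at $T=\tau_m n$, where $\tau_m$ is the supremum, over Poisson random variables, of the probability of being congruent to $1$ modulo $m-1$. This constant is $1$ for pairs, $1/2$ for triples, about $0.388$ for quadruples, and $1/e$ for unrestricted menus.
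\end{abstract}

\section{Introduction}

A random utility model describes a population by a distribution over preferences. Choice frequencies do not identify this distribution, and restricting its support is a costly remedy. \citet{CT} show that an identified model on $n$ alternatives has at most $(n-2)2^{n-1}+2$ preferences, a vanishing fraction of the $n!$ possibilities. The other remedy is to observe the same agent more than once, as consumer panels and choice experiments do. With enough observations we learn each agent's ranking and the problem disappears. We ask what happens in between. How many choices per agent, and from how large a menu, does it take to dispense with assumptions on preferences?

Suppose each agent makes $T$ choices from menus with at most $m$ alternatives. Our main result solves the identification problem for every $n$, $m$ and $T$. It assigns each preference an explicit integer, its \emph{depth}. The preferences of depth at most $T$ form an identified model, and no identified model is larger. The remaining preferences index a basis for the perturbations of a distribution that the data cannot detect. One consequence is that $\lfloor n/2\rfloor$ choices from pairs and triples identify every distribution over preferences, while fewer choices fail however large the menus are.

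We next count the preferences of each depth. The count reveals a sharp threshold at $T=\tau_m n$, where
\begin{equation}\label{tau}
\tau_m=\sup_{\lambda>0}\ \Pr\big[\,\mathrm{Poisson}(\lambda)\equiv 1 \pmod{m-1}\,\big].
\end{equation}
Below the threshold, every identified model excludes almost all preferences. Above it, some identified model admits almost all of them. The transition takes $\mathcal{O}(\sqrt n)$ choices. Thus the negative conclusion of \citet{CT} survives for much longer panels than theirs: with unrestricted menus it holds up to $n/e$ choices per agent, and then it reverses. Menus of four alternatives need only about five percent more choices than unrestricted menus, while binary menus need $e$ times as many.

Finally, we measure what a short panel reveals about an unrestricted distribution. With unrestricted menus, $T$ choices determine the distribution up to an error of order $1/T$, whatever the number of alternatives. If each agent is shown only a fixed fraction of the alternatives, less than one, the error stays bounded away from zero.

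Section~\ref{model} sets up the problem. Section~\ref{dimension} states and proves the main result, and Section~\ref{threshold} derives the count and the threshold. Section~\ref{short} treats short panels. Section~\ref{lit} discusses earlier work, including classical results in algebra that correspond to the two extreme cases $m=2$ and $m\geq n$.

\section{Model and Preliminaries}\label{model}

The alternatives are labeled $X_n=\{1,\dots,n\}$, with $n\geq2$. A preference is a linear order on $X_n$, which we write as a string $\pi=\pi_1\cdots\pi_n$ from best to worst. The set of preferences is $\mathcal{L}(X_n)$, and $\{a\succ b\}$ is the set of those that rank $a$ above $b$. A \textbf{model} is a nonempty set $M\subseteq\mathcal{L}(X_n)$, and $\Delta(M)$ is the set of distributions on it.

Fix a menu size $m\geq2$ and a panel length $T\geq1$. Throughout, we write
\[
k=m-1 .
\]
A \textbf{menu} is a nonempty set of at most $m$ alternatives. Menus are \textbf{unrestricted} if $m\geq n$.

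\begin{dfn}
A \textbf{$T$-choice event} is a set of the form
\[
\{\pi : a_t \text{ is the best element of } A_t \text{ under } \pi,\text{ for } t=1,\dots,T\},
\]
where $A_1,\dots,A_T$ are menus and $a_t\in A_t$. Two distributions over preferences are \textbf{equivalent} if they give the same probability to every $T$-choice event.
\end{dfn}

In words, each agent has one stable preference, and for every list of $T$ menus the analyst knows the joint distribution of choices. When $T=1$ and $m\geq n$, this is the usual random choice rule. Letting later menus depend on earlier choices would add nothing, since each history is still a $T$-choice event. As is usual in the study of identification, probabilities are known exactly.

\begin{dfn}
A model $M$ is \textbf{identified} if no two distinct members of $\Delta(M)$ are equivalent. The largest size of an identified model is denoted $N(n,m,T)$.
\end{dfn}

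Let $\V_T\subseteq\mathbb{R}^{\mathcal{L}(X_n)}$ be the span of the indicators of $T$-choice events, and let $\V_0$ be the constants. Because menus may be singletons, $\V_0\subseteq\V_1\subseteq\cdots$. The product of a function in $\V_T$ and a function in $\V_{T'}$ lies in $\V_{T+T'}$. Distributions $\nu$ and $\nu'$ are equivalent exactly when $\nu-\nu'\in\V_T^\perp$. The next lemma is standard and is proved in the appendix.

\begin{lem}\label{linear}
A model $M$ is identified if and only if no nonzero vector in $\V_T^\perp$ is supported on $M$. In particular, $N(n,m,T)\leq\dim\V_T$.
\end{lem}

We also use the inclusion-exclusion argument behind the polynomials of \citet{BM} and \citet{Fal}.

\begin{lem}\label{star}
If an event is defined by comparisons between one alternative $a$ and at most $k$ others, then its indicator belongs to $\V_1$.
\end{lem}

\begin{proof}
Suppose $a$ must be above the members of $B$ and below those of $B'$. The indicator is $\prod_{b\in B}\one\{a\succ b\}\prod_{b\in B'}(1-\one\{a\succ b\})$. Up to sign, each term of the expanded product indicates that $a$ is chosen from a set of at most $k+1$ alternatives.
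\end{proof}

\section{The Dimension of Repeated Choice}\label{dimension}

We need two definitions to state the main result. The first applies to any string $u$ of distinct labels, whose length we denote by $|u|$.

\begin{dfn}
A \textbf{block} is a nonempty string whose first label is its largest. The \textbf{cost} of a block $v$ is $\lceil(|v|-1)/k\rceil$. A \textbf{cut} of $u$ is a way of writing it as a concatenation of blocks. The \textbf{depth} of $u$ is the largest total cost of a cut:
\[
\kappa(u)=\max\left\{\sum_{i=1}^r\left\lceil\frac{|v_i|-1}{k}\right\rceil : u=v_1\cdots v_r \text{ and each } v_i \text{ is a block}\right\}.
\]
The empty string has depth zero.
\end{dfn}

\begin{dfn}\label{swapdef}
For each preference $\pi$, fix a cut of largest cost. Give a bit $\varepsilon_a\in\{0,1\}$ to each alternative $a$ that is not first in its block. Rebuild each block by starting with its first alternative and adding the others in their original order, placing $a$ at the bottom of the block if $\varepsilon_a=0$ and at the top if $\varepsilon_a=1$. Let $\pi^\varepsilon$ be the concatenation of the rebuilt blocks. The \textbf{swap} of $\pi$ is the vector
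\[
z_\pi=\sum_\varepsilon(-1)^{\sum_a\varepsilon_a}\,\delta_{\pi^\varepsilon},
\]
where $\delta_\sigma$ is the unit mass on $\sigma$.
\end{dfn}

\begin{thm}\label{main}
For any $n$, $m$ and $T$, let $M_T=\{\pi\in\mathcal{L}(X_n):\kappa(\pi)\leq T\}$.
\begin{enumerate}
\item The model $M_T$ is identified.
\item No identified model is larger: $N(n,m,T)=\dim\V_T=|M_T|$.
\item The swaps $z_\pi$ with $\kappa(\pi)>T$ are a basis of $\V_T^\perp$. Hence two distributions are equivalent if and only if their difference is a linear combination of these swaps.
\end{enumerate}
\end{thm}

The labels are arbitrary, so each labeling of the alternatives gives a largest identified model. Part 3 and Lemma~\ref{linear} together characterize all identified models.

\begin{ex}[Fishburn's Example]
Let $n=m=4$ and $T=1$. The cut $21|43$ has cost two, and
\[
z_{2143}=\delta_{2143}+\delta_{1234}-\delta_{1243}-\delta_{2134}.
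\]
This is the failure of identification found by \citet{Fish}. The preferences of depth two are the six with $\pi_1>\pi_2$ and $\pi_3>\pi_4$. The other eighteen form $M_1$.
\end{ex}

\begin{cor}\label{full}
The unrestricted model $\mathcal{L}(X_n)$ is identified if and only if $T\geq n-1$ when $m=2$, and if and only if $T\geq\lfloor n/2\rfloor$ when $m\geq3$.
\end{cor}

\begin{proof}
We need the largest depth of a preference. If $k=1$, a cut into $r$ blocks costs $n-r$, and the decreasing string is a single block. If $k\geq2$, a block $v$ costs at most $\lfloor|v|/2\rfloor$, and the decreasing string has a cut with $\lfloor n/2\rfloor$ blocks of length two.
\end{proof}

To learn one agent's ranking, we must see every alternative except her worst being chosen, which takes at least $n-1$ choices. In the worst case it also takes at least $\log_m n!$. So for $n,m\geq3$, a panel of length $\lfloor n/2\rfloor$ identifies the population although no agent's choices reveal her preference.

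We turn to the proof of Theorem~\ref{main}. Order strings lexicographically by their labels. We show that each $\pi$ is the \emph{first} member of an event whose probability is revealed by $\kappa(\pi)$ choices, and the \emph{last} member of a swap that fewer choices cannot detect. This gives matching lower and upper bounds on $\dim\V_T$.

A position in a string is a \textbf{record} if its label exceeds all earlier labels. Splitting a string just before each record gives a cut, whose pieces we call the \textbf{record blocks}. This cut, and the fact that cuts can be concatenated, show that
\begin{equation}\label{basic}
k\kappa(u)\geq\#\{\text{non-records of } u\}\qquad\text{and}\qquad \kappa(uw)\geq\kappa(u)+\kappa(w).
\end{equation}

\begin{lem}\label{event}
For each preference $\pi$ there is an event $E_\pi$ whose indicator is in $\V_{\kappa(\pi)}$ and whose lexicographically first member is $\pi$.
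\end{lem}

\begin{proof}
For each non-record position $j$, let $\ell(j)$ be the last position before $j$ with a larger label, and let $I_j=\{\ell(j),\dots,j\}$. Put $g(i)=\kappa(\pi_1\cdots\pi_i)$. Place $g(i)-g(i-1)\geq0$ tokens at position $i$, and give each token $k$ slots. There are $\kappa(\pi)$ tokens in all.

We claim that the non-records $j$ can be matched to distinct slots so that the slot of $j$ is located in $I_j$. By \eqref{basic}, the number of slots located in $\{i,\dots,i'\}$ is
\[
k\big(g(i')-g(i-1)\big)\ \geq\ k\kappa(\pi_i\cdots\pi_{i'})\ \geq\ \#\big\{j: I_j\subseteq\{i,\dots,i'\}\big\},
\]
since each $j$ counted on the right is a non-record of $\pi_i\cdots\pi_{i'}$. For any set $J$ of non-records, split $\bigcup_{j\in J}I_j$ into maximal runs of consecutive positions. Each $I_j$ with $j\in J$ lies in one run, so the union holds at least $|J|$ slots. Hall's marriage theorem proves the claim.

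Suppose $j$ is matched to a slot at position $i$. If $i<j$, require $\pi_i\succ\pi_j$. If $i=j$, require $\pi_{\ell(j)}\succ\pi_j$. Let $E_\pi$ be the event that all requirements hold, so that $\pi\in E_\pi$. A token at position $i$ carries at most $k$ requirements, and each involves $\pi_i$. By Lemma~\ref{star}, the indicator of $E_\pi$ is a product of $\kappa(\pi)$ members of $\V_1$.

Suppose $\sigma\in E_\pi$ lexicographically precedes $\pi$, and let $i$ be the first position where they differ. Then $\sigma_i=\pi_j<\pi_i$ for some $j>i$. So $j$ is a non-record with $\ell(j)\geq i$. Its requirement makes $\sigma$ rank some $\pi_h$ with $h\geq i$ above $\pi_j$. But only $\pi_1,\dots,\pi_{i-1}$ are above $\pi_j$ in $\sigma$, a contradiction.
\end{proof}

For example, if $m=3$ and $\pi=54321$, there are tokens at positions two and four. The first carries $5\succ4\succ3$ and the second carries $3\succ2\succ1$.

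\begin{lem}\label{swap}
The lexicographically last preference in the support of $z_\pi$ is $\pi$. If $\kappa(\pi)>T$, then $z_\pi\in\V_T^\perp$.
\end{lem}

\begin{proof}
We have $\pi^0=\pi$. If $\varepsilon\neq0$, the first block containing a nonzero bit no longer starts with its largest label, while earlier blocks are unchanged. So $\pi^\varepsilon$ precedes $\pi$, which proves the first statement.

In $\pi^\varepsilon$, the comparison of two alternatives from different blocks does not depend on $\varepsilon$. The comparison of two alternatives from the same block depends only on the bit of the one added later. Therefore, whether $a$ is best in a given menu depends on a fixed set of at most $k$ bits, all from the block of $a$.

Fix a $T$-choice event with chosen alternatives $a_1,\dots,a_T$. For each block $v$, let $T_v$ be the number of indices $t$ with $a_t$ in $v$. Since $\sum_vT_v=T<\kappa(\pi)$, some block has $T_v<\lceil(|v|-1)/k\rceil$, that is, $kT_v<|v|-1$. This block has $|v|-1$ bits, so one of them has no effect on whether $\pi^\varepsilon$ is in the event. Flipping that bit reverses the sign in Definition~\ref{swapdef}. Hence $z_\pi$ sums to zero over the event.
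\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\nu\in\Delta(M_T)$ and $\pi\in M_T$. By Lemma~\ref{event}, the data determine $\nu(E_\pi)$, and
\begin{equation}\label{recover}
\nu(\pi)=\nu(E_\pi)-\sum_{\sigma\in (E_\pi\cap M_T)\setminus\{\pi\}}\nu(\sigma),
\end{equation}
where every $\sigma$ in the sum comes after $\pi$. Applying \eqref{recover} in reverse lexicographic order recovers $\nu$. So $M_T$ is identified, and Lemma~\ref{linear} gives $|M_T|\leq N(n,m,T)\leq\dim\V_T$.

By Lemma~\ref{swap}, the $n!-|M_T|$ swaps with $\kappa(\pi)>T$ lie in $\V_T^\perp$. They are linearly independent because their supports have distinct last members. Thus $\dim\V_T\leq|M_T|$. Equality holds throughout, and these swaps are a basis of $\V_T^\perp$.
\end{proof}

\section{A Sharp Threshold for Identification}\label{threshold}

We now compute $N(n,m,T)$. For fixed $m$, let
\[
H(x,y)=\sum_{n\geq0}\frac{x^n}{n!}\sum_{\pi\in\mathcal{L}(X_n)}y^{\kappa(\pi)} .
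\]
By Theorem~\ref{main}, $N(n,m,T)/n!$ is the sum of the coefficients of $x^ny^j$ in $H$ over $j\leq T$. Define the entire functions
\[
C(\lambda,y)=\sum_{j\geq0}\frac{y^j\lambda^{jk}}{(jk)!},\qquad
S(\lambda,y)=\sum_{j\geq0}\frac{y^j\lambda^{jk+1}}{(jk+1)!},\qquad
\Phi_r(\lambda,y)=\sum_{i\geq0}y^{\lceil(i+r)/k\rceil}\frac{\lambda^i}{i!},
\]
where $r\in\{0,1\}$.

\begin{thm}\label{count}
Let $\Lambda=\Lambda(x,y)$ be the power series with $\Lambda(0,y)=0$ that solves $S(\Lambda,y)=x\,C(\Lambda,y)$. Its coefficients are nonnegative, and
\[
H(x,y)=\frac{e^{\Lambda}}{\Phi_0(\Lambda,y)-x\,\Phi_1(\Lambda,y)} .
\]
\end{thm}

\begin{ex}[Unrestricted Menus]\label{unrestricted}
All $m\geq n$ give the same data, so take $k\geq n$. Modulo $x^{n+1}$ we then have $\Lambda=x$, $\Phi_0=1+y(e^x-1)$ and $x\Phi_1=xye^x$. So the generating function for unrestricted menus is
\begin{equation}\label{Hinf}
\frac{e^x}{1-y\big(1+(x-1)e^x\big)} .
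\end{equation}
For $T=1$ this returns the bound $(n-2)2^{n-1}+2$ of \citet{CT}. For $T=2$ it gives $(n^2-7n+9)3^{n-2}+3(n-2)2^{n-1}+3$. For fixed $T$ and large $n$, it gives $N(n,n,T)\sim n^T(T+1)^{n-T}$.
\end{ex}

\begin{ex}[Nine Alternatives]
There are $362{,}880$ preferences on nine alternatives. The values of $N(9,m,T)$ are as follows.
\begin{center}
\begin{tabular}{l|rrrr}
 & $T=1$ & $T=2$ & $T=3$ & $T=4$\\ \hline
$m=2$ & 37 & 583 & 5,119 & 27,568\\
$m=3$ & 205 & 10,243 & 132,399 & 362,880\\
$m=4$ & 583 & 39,754 & 270,648 & 362,880\\
$m=9$ & 1,794 & 64,428 & 279,720 & 362,880
\end{tabular}
\end{center}
One choice from unrestricted menus accommodates about half a percent of all preferences. Three choices from menus of size at most four accommodate about three quarters.
\end{ex}

The next theorem describes this transition for large $n$. We write $m=\infty$ for unrestricted menus and extend \eqref{tau} by $\tau_\infty=\sup_\lambda\lambda e^{-\lambda}$.

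\begin{thm}\label{sharp}
For each $m\in\{2,3,\dots,\infty\}$ there are constants $K,c>0$ such that, for all $n$ and $T$,
\[
\left|\frac{N(n,m,T)}{n!}-\one\{T\geq\tau_mn\}\right|\leq K\exp\left(-\frac{c\,(T-\tau_mn)^2}{n}\right).
\]
\end{thm}

The first values are
\[
\tau_2=1,\qquad\tau_3=\frac12,\qquad\tau_4=\frac{1+e^{-\pi/\sqrt3}}{3}\approx0.388,\qquad\tau_5\approx0.371,
\]
and $\tau_\infty=1/e\approx0.368$. With pairs or triples, admitting almost all preferences takes asymptotically as many choices as admitting all of them. With larger menus it takes strictly fewer. Since $N(n,m,T)=\dim\V_T$, the theorem also gives the fraction of the $n!$ dimensions of an unrestricted distribution that the data reveal.

We begin with the proof of Theorem~\ref{count}. Depth is not additive under concatenation, so the main step is to find a place to split each string where it is. Define the \textbf{slack} of a string by $s(u)=k\kappa(u)-|u|$. Call $w$ \textbf{stable} if $s(w)\geq s(w')$ for every suffix $w'$ of $w$, including the empty one. Call $p$ \textbf{negative} if all its nonempty suffixes have negative slack. The empty string is both stable and negative.

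\begin{lem}\label{factor}
Every string $u$ can be written uniquely as $pw$ with $p$ negative and $w$ stable. In this factorization, $w$ has the largest slack among the suffixes of $u$, and $\kappa(u)=\kappa(p)+\kappa(w)$.
\end{lem}

\begin{proof}
We first show that $\kappa(pw)=\kappa(p)+\kappa(w)$ for any string $p$ and any stable $w$. By \eqref{basic}, it is enough to show that no cut of $pw$ costs more than the right side. This is clear if no block meets both $p$ and $w$. Otherwise, write $p=p'p''$ and $w=w'w''$, where $p''w'$ is that block. Then $p''$ is a block, and stability gives $|w'|+k\kappa(w'')\leq k\kappa(w)$. The cut costs at most
\[
\kappa(p')+\left\lceil\frac{|p''|-1+|w'|}{k}\right\rceil+\kappa(w'')
\leq\kappa(p')+\left\lceil\frac{|p''|-1}{k}\right\rceil+\kappa(w)\leq\kappa(p)+\kappa(w).
\]

It follows that, when $w$ is stable, $s(\tilde pw)=s(\tilde p)+s(w)$ for every suffix $\tilde p$ of $p$. Hence $u=pw$ has $p$ negative and $w$ stable if and only if $w$ is the longest of the suffixes of $u$ with largest slack.
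\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
All our notions depend only on the relative order of labels. The generating function of a class of strings is $\sum_ux^{|u|}y^{\kappa(u)}/|u|!$, summed over the members $u$ with label set $\{1,\dots,|u|\}$. Define the slack of a monomial $x^ny^j$ to be $kj-n$. Slack adds when monomials are multiplied.

Let $L$ be the generating function of blocks. A block inside $u$ can contain a record of $u$ only in its first position. So every cut refines the cut into record blocks, and $\kappa(u)$ is the sum of the depths of the record blocks. Each set of blocks with disjoint labels is the set of record blocks of exactly one string, obtained by sorting them by first label. The exponential formula gives $H=e^L$. By \eqref{basic}, every block has slack at least $-1$. Let $\Lambda^*$ be the part of $L$ with slack $-1$. Its coefficients are nonnegative.

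Let $P$ and $W$ be the generating functions of negative and stable strings. Lemma~\ref{factor} gives $H=PW$, so $L=\log P+\log W$. All monomials of $P-1$, and hence of $\log P$, have negative slack. All monomials of $W-1$, and hence of $\log W$, have nonnegative slack. Therefore $P=e^{\Lambda^*}$. In particular, the negative strings of slack $-i$ have generating function $(\Lambda^*)^i/i!$.

Now consider a block $au$, where $a$ is its first label. Every prefix of $au$ is a block, so maximizing over the first block of a cut gives
\[
\kappa(au)=\max_{w'}\left\{\left\lceil\frac{|u|-|w'|}{k}\right\rceil+\kappa(w')\right\}=\max_{w'}\left\lceil\frac{|u|+s(w')}{k}\right\rceil,
\]
where $w'$ ranges over the suffixes of $u$. Factor $u=pw$ as in Lemma~\ref{factor}, and let $s(p)=-i$. The maximum is attained at $w$, and $|p|=i+k\kappa(p)$. So $\kappa(au)=\lceil i/k\rceil+\kappa(p)+\kappa(w)$. Deleting the largest label corresponds to differentiating in $x$, and thus $\partial_xL=\Phi_0(\Lambda^*,y)W$. Putting $G=1/H$, we obtain
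\begin{equation}\label{system}
\begin{gathered}
G(0,y)=1,\qquad\partial_xG=-e^{-\Lambda^*}\Phi_0(\Lambda^*,y),\\
\Lambda^*=\text{the part of $-\log G$ with negative slack.}
\end{gathered}
\end{equation}
This system has only one solution $(G,\Lambda^*)$. Indeed, $G$ modulo $x^n$ determines $\Lambda^*$ modulo $x^n$, which determines $G$ modulo $x^{n+1}$.

It remains to check that $\Lambda$ and $\tilde G=e^{-\Lambda}\big(\Phi_0(\Lambda,y)-x\Phi_1(\Lambda,y)\big)$ solve \eqref{system}. Clearly $\tilde G(0,y)=1$. We have $S/C=\lambda f(y\lambda^k)$ for a power series $f$ with $f(0)=1$. Its inverse therefore has the form
\begin{equation}\label{homog}
\Lambda(x,y)=x\,h(yx^k)
\end{equation}
for a power series $h$, so every monomial of $\Lambda$ has slack $-1$. It follows that every monomial of $\Phi_0(\Lambda,y)-x\Phi_1(\Lambda,y)$ has nonnegative slack, and the same is true of its logarithm. This verifies the last condition in \eqref{system}.

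For the derivative, note that $\partial_\lambda\Phi_0=\Phi_1$, $\partial_\lambda S=C$ and $\Phi_1-\Phi_0=(y-1)C$. So $\Psi=\Phi_0-(y-1)S$ satisfies $\partial_\lambda\Psi=\Phi_0$. At $\lambda=\Lambda$ we have $S=xC$, and hence $\Psi-x\Phi_0=\Phi_0-x\Phi_1$. Thus $\tilde G$ is the value of $e^{-\lambda}(\Psi-x\Phi_0)$ at $\lambda=\Lambda$. The $\lambda$-derivative of this expression is $e^{-\lambda}[(\Phi_0-x\Phi_1)-(\Psi-x\Phi_0)]$, which vanishes at $\Lambda$. The chain rule gives $\partial_x\tilde G=-e^{-\Lambda}\Phi_0(\Lambda,y)$. We conclude that $G=\tilde G$ and $\Lambda^*=\Lambda$.
\end{proof}

The Poisson distribution enters because, for $k\geq2$, $e^{-\lambda}C(\lambda,1)$ and $e^{-\lambda}S(\lambda,1)$ are the probabilities that a Poisson variable with mean $\lambda$ is congruent to $0$ and to $1$ modulo $k$. The following calculus fact is proved in the appendix.

\begin{lem}\label{alpha}
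Let $k\geq3$ and $y=1$. There is $\alpha>0$ such that $S/C$ has positive derivative on $[0,\alpha]$ and equals one at $\alpha$. Moreover, $\tau_m=e^{-\alpha}C(\alpha,1)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\kappa_n$ be the depth of a uniformly random preference, so that $N(n,m,T)/n!=\Pr[\kappa_n\leq T]$. It suffices to find $K$ and $c$ with
\begin{equation}\label{tail}
\Pr\big[|\kappa_n-\tau_mn|\geq d\big]\leq Ke^{-cd^2/n}\qquad\text{for }0\leq d\leq n.
\end{equation}

Suppose first that $k\in\{1,2\}$. The probability in \eqref{tau} is $1$ or $(1-e^{-2\lambda})/2$, so $\tau_m=1/k$. Let $R_n$ be the number of records. By \eqref{basic} and the proof of Corollary~\ref{full}, $n-R_n\leq k\kappa_n\leq n$. Position $i$ is a record with probability $1/i$, independently across $i$, so $\mathbb{E}[2^{R_n}]=n+1$. For $d\geq\sqrt n$ this gives $\Pr[R_n\geq d]\leq(d^2+1)2^{-d}$, which implies \eqref{tail}. For $d<\sqrt n$, \eqref{tail} holds as soon as $K\geq e^c$.

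Now let $3\leq k<\infty$. The series $\Lambda(x,1)$ is the local inverse of $S/C$. By Lemma~\ref{alpha}, it continues analytically along $[0,1]$, with $\Lambda(1,1)=\alpha$. Pringsheim's theorem states that a power series with nonnegative coefficients and finite radius of convergence $R$ is singular at the point $R$ \citep[Chapter IV]{FS}. So $\Lambda(x,1)$ has radius of convergence greater than one. By \eqref{homog} and Theorem~\ref{count}, there is $r>1$ such that $G=1/H$ is analytic in a neighborhood of $\{|x|\leq r\}\times\{1\}$.

At $y=1$ we have $e^{-\lambda}(\Phi_0-x\Phi_1)=1-x$ for every $\lambda$. Hence $G(x,1)=1-x$, and the dependence of $\Lambda$ on $y$ does not contribute to $\partial_yG$ at $y=1$. Therefore
\[
\partial_yG(1,1)=e^{-\alpha}\sum_{i\geq0}\left(\left\lceil\frac ik\right\rceil-\left\lceil\frac{i+1}k\right\rceil\right)\frac{\alpha^i}{i!}=-e^{-\alpha}C(\alpha,1)=-\tau_m .
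\]
For $m=\infty$, let $G$ be the reciprocal of \eqref{Hinf}. It is entire, with $G(x,1)=1-x$ and $\partial_yG(1,1)=-1/e$. So the rest of the argument covers this case too.

By Rouch\'e's theorem and the implicit function theorem, for $y$ near one the function $G(\cdot,y)$ has exactly one zero $\rho(y)$ in $|x|\leq r$. This zero is simple and analytic in $y$, with $\rho(1)=1$ and $\rho'(1)=-\tau_m$. The coefficient of $x^n$ in $1/G$ is $\mathbb{E}[y^{\kappa_n}]$, so the residue theorem gives
\[
\mathbb{E}[y^{\kappa_n}]=-\frac{\rho(y)^{-n-1}}{\partial_xG(\rho(y),y)}+\mathcal{O}(r^{-n}),
\]
uniformly for $y$ near one. Setting $y=e^\theta$, we obtain $B,\theta_0>0$ such that
\[
\mathbb{E}\big[e^{\theta(\kappa_n-\tau_mn)}\big]\leq Be^{Bn\theta^2}\qquad\text{for real }|\theta|\leq\theta_0 .
\]
Markov's inequality with $\theta=\pm\min\{\theta_0,1/(2B)\}\,d/n$ yields \eqref{tail}.
\end{proof}

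\section{Approximate Identification in Short Panels}\label{short}

Most panels are shorter than $\tau_mn$. We now ask how far apart two equivalent distributions can be when no preference is ruled out.

\begin{dfn}
The \textbf{distance} between two preferences is the fraction of the $\binom n2$ pairs on which they disagree. The distance between two distributions is the least expected distance over all couplings of them. The \textbf{identification error} $\omega(n,m,T)$ is the largest distance between equivalent members of $\Delta(\mathcal{L}(X_n))$.
\end{dfn}

If an individual welfare measure is $1$-Lipschitz in this distance, the data confine its population mean to an interval of length at most $\omega(n,m,T)$.

\begin{thm}\label{approx}
\begin{enumerate}
\item Let $q=T-\lfloor(n-2)/k\rfloor$. If $q\geq1$, then $\omega(n,m,T)\leq2/(q+2)$.
\item If $T\leq n/20$, then $\omega(n,m,T)\geq1/(450T)$ for every $m$.
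\item For each $\eta\in(0,1)$ there is $c_\eta>0$ such that, for all sufficiently large $n$, $Tm\leq(1-\eta)n$ implies $\omega(n,m,T)\geq c_\eta$.
\end{enumerate}
\end{thm}

With unrestricted menus, $q=T$. The error is then at most $2/(T+2)$ for every $n$, and part 2 shows that this rate is exact. The rate $1/T$ holds more generally when $T(m-1)\geq(1+\eta)n$, while part 3 shows that the error does not vanish when $Tm\leq(1-\eta)n$. So for large $m$ and $T$, the dividing line for approximate identification is $Tm=n$. Larger menus can substitute for a longer panel here, which Theorem~\ref{sharp} shows they cannot do for exact identification. For fixed $m$, we do not locate the dividing line between $T=n/m$ and $T=n/(m-1)$.

The idea behind part 1 is to fix $q$ reference alternatives. The data reveal the joint distribution of where all other alternatives fall among them, and a typical pair is separated by a reference alternative. The appendix has the details.

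\section{Related Literature}\label{lit}

This paper connects two literatures. The first concerns identification in random utility. \citet{BP} and \citet{Fish} observe that it fails with one choice per agent. \citet{ABL} restore it with a single-crossing restriction, and \citet{Tur} characterizes the data with a unique representation. The closest papers are \citet{CT}, who find the size of a largest identified model and construct one, and \citet{CaT}, who characterize equivalence by swaps. Both treat $T=1$ with unrestricted menus. The recursion \eqref{recover} follows the logic of sequential edge decomposability in \citet{CT}.

\citet{DMMPT} use data linking an agent's choices across menus to identify preferences and cognition, and \citet{CMT} study joint choice probabilities. \citet{MW} study our data with $m=2$ and show that $\lfloor\log_2J\rfloor+1$ comparisons per agent identify a mixture of $J$ rankings, and that this is tight. The parity construction on disjoint adjacent pairs, which gives necessity in Corollary~\ref{full} for $m\geq3$, is familiar from that line of work. \citet{GHKV} show that two comparisons per agent suffice when utilities are linear and queries range over a continuum. \citet{HHT} ask which voting rules can be computed when each voter ranks a few candidates, and \citet{Kum} studies which menus identify the type of a single subject.

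The second literature is algebraic, and it contains the two extreme cases of our count in another language. For $m=2$, the spaces $\V_T$ form the filtration of \citet{VG} for the braid arrangement, whose dimensions are partial sums of Stirling numbers. For $m\geq n$, $\V_T^\perp$ can be identified with the multilinear identities of degree $n$ of upper triangular matrices of size $T+1$. These were determined by \citet{Mal}, and their codimensions are known \citep[see][]{GZ}. In that case depth is the maximum number of non-overlapping descents, and \eqref{Hinf} is the generating function found by \citet{Kit}. To our knowledge, the depth statistic for general $m$, Theorems~\ref{main} and \ref{count} for general $T$ and intermediate menu sizes, the formula \eqref{tau}, and Theorem~\ref{approx} are new.

Several tools are borrowed. Rebuilding a block in Definition~\ref{swapdef} expands an iterated Lie bracket, and the use of leading words is standard for free Lie algebras \citep{Reu}. The matching in Lemma~\ref{event} is a form of the min-max relation for partitioning an interval graph into bounded cliques \citep{FJQS}. Separating a logarithm by the sign of the slack is the factorization method used for lattice paths by \citet{Ges}. The analysis of a moving pole follows \citet[Chapter IX]{FS}.

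\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{linear}}
\begin{proof}
If $\nu,\nu'\in\Delta(M)$ are distinct and equivalent, then $\nu-\nu'$ is a nonzero vector in $\V_T^\perp$ supported on $M$. Conversely, such a vector sums to zero because $\V_T$ contains the constants. Its positive and negative parts have equal mass, and normalizing them gives distinct equivalent distributions on $M$. Finally, if $|M|>\dim\V_T$, then $\mathbb{R}^M$ meets $\V_T^\perp$ in a nonzero vector.
\end{proof}

\subsection{Proof of Lemma \ref{alpha}}
\begin{proof}
We suppress $y=1$ and write $c_i=\lambda^i/i!$. For $0\leq\lambda\leq4/3$ we have $c_1\geq c_2\geq\cdots$. Observe that
\[
S-C=\lambda-1-\sum_{j\geq1}(c_{jk}-c_{jk+1}).
\]
At $\lambda=4/3$, telescoping bounds the sum by $c_3-c_4+c_6<0.28$ if $k=3$, and by $c_4<0.14$ if $k\geq4$. So $S>C$ at $4/3$, while $S<C$ at $0$. Let $\alpha<4/3$ be the first positive solution of $S=C$.

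On $[0,4/3]$ we have $C'=\sum_{j\geq1}c_{jk-1}\leq c_2+\sum_{i\geq5}c_i<0.94<C$. Since $S'=C$ and $0\leq S\leq C$ on $[0,\alpha]$, it follows that $(S/C)'=1-SC'/C^2>0$ there.

Let $p_r(\lambda)$ be the probability that a Poisson variable with mean $\lambda$ is congruent to $r$ modulo $k$. Then $p_1'=e^{-\lambda}(C-S)$, so $p_1$ increases on $[0,\alpha]$. We have $p_1(\alpha)=p_0(\alpha)$, and a termwise comparison gives $p_1(\alpha)\geq p_r(\alpha)$ for $2\leq r<k$. For $\lambda>\alpha$, a Poisson variable with mean $\lambda$ is the sum of one with mean $\alpha$ and an independent one. So $p_1(\lambda)$ is an average of the numbers $p_r(\alpha)$, and is at most $p_1(\alpha)$. Hence $\tau_m=p_1(\alpha)=e^{-\alpha}C(\alpha)$.
\end{proof}

For $k=3$, we have $3p_r(\lambda)=1+2e^{-3\lambda/2}\cos(\sqrt3\lambda/2-2\pi r/3)$. This gives $\alpha=2\pi/(3\sqrt3)$ and the stated value of $\tau_4$.

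\subsection{Proof of Theorem \ref{approx}}

The lower bounds use the Gilbert--Varshamov argument from coding theory.

\begin{lem}\label{code}
Let $p$ be prime, and let $B(r)$ be the number of vectors in $\mathbb{F}_p^d$ with at most $r$ nonzero coordinates. Suppose $B(D)B(r)<p^d$. Then there are two distributions on $\mathbb{F}_p^d$ that have the same marginal on every set of at most $D$ coordinates, and such that any point in the support of one differs from any point in the support of the other in more than $r$ coordinates.
\end{lem}

\begin{proof}
Let $U$ be maximal among the subspaces whose nonzero vectors all have more than $D$ nonzero coordinates. By maximality, every vector is within Hamming distance $D$ of $U$. So $|U^\perp|=p^d/|U|\leq B(D)$, and some vector $v$ is at distance more than $r$ from $U^\perp$. The projection of $U^\perp$ to any set of at most $D$ coordinates is onto, since otherwise $U$ would have a nonzero vector supported there. Take the uniform distributions on $U^\perp$ and $v+U^\perp$.
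\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
\emph{Part 1.} If $q\geq n-1$, the error is zero by Corollary~\ref{full}. Otherwise, fix a set $Q$ of $q$ alternatives. The \emph{outline} of a preference consists of its ranking $a_1\succ\dots\succ a_q$ of $Q$ and, for each $b\notin Q$, the number $i(b)$ of members of $Q$ above $b$. The indicator of a given outline is
\[
\prod_{i=1}^{q-1}\one\{a_i\succ a_{i+1}\}\prod_{b\notin Q}\big(\one\{a_{i(b)}\succ b\}-\one\{a_{i(b)+1}\succ b\}\big),
\]
with the conventions $\one\{a_0\succ b\}=1$ and $\one\{a_{q+1}\succ b\}=0$. Each term of the expanded product has at most $n-1$ comparisons, all won by members of $Q$. If $a_i$ wins $n_i\geq1$ of them, these can be checked with $1+\lfloor(n_i-1)/k\rfloor$ choices. The total is at most $q+\lfloor(n-2)/k\rfloor=T$. So equivalent distributions $\nu$ and $\nu'$ induce the same distribution of outlines.

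Draw $Q$ uniformly and draw $\pi$ independently from $\nu$. Then draw $\sigma$ from $\nu'$ conditional on having the same outline as $\pi$. This is a coupling of $\nu$ and $\nu'$. The two preferences can disagree on a pair only if it is disjoint from $Q$ and no member of $Q$ lies between its elements under $\pi$. Draw the pair uniformly, and condition on $\pi$, on the pair being disjoint from $Q$, and on its union with $Q$. The pair is then uniform among the pairs in this set of $q+2$ alternatives. It is adjacent in that set with probability $(q+1)/\binom{q+2}{2}=2/(q+2)$.

\emph{Part 2.} Let $d=10T$ and $s=\lfloor n/d\rfloor\geq2$. Form $d$ groups of $s$ alternatives. Rank the groups in a fixed order, with any other alternatives in a fixed order at the bottom. A vector in $\mathbb{F}_2^d$ defines a preference by saying whether each group is ranked in increasing or decreasing order. The choice from a menu depends only on the coordinate of the first group that meets it, if there is one. So a $T$-choice event depends on at most $T$ coordinates.

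The entropy bound for binomial sums gives $B(T)\leq2^{0.47d}$, so Lemma~\ref{code} applies with $D=r=T$. It yields equivalent distributions at distance at least
\[
\frac{T\binom s2}{\binom n2}\geq\frac{T\,s(s-1)}{d^2(s+1)^2}\geq\frac{2T}{9d^2}=\frac1{450T}.
\]

\emph{Part 3.} Fix a prime $p>4^{4/\eta}$ and let $s=\lfloor\eta n/(2p)\rfloor$. Form $p-1$ groups of $s$ alternatives, and rank their members in a fixed order, one group after another. There remain $d\geq(1-\eta/2)n$ alternatives. A vector in $\mathbb{F}_p^d$ defines a preference by placing each of these in one of the $p$ gaps before, between or after the groups, with ties broken by label. A $T$-choice event involves at most $Tm$ alternatives, so it depends on at most $D=Tm$ coordinates. With $r=\lfloor\eta n/4\rfloor$,
\[
B(D)B(r)\leq4^np^{D+r}\leq4^np^{(1-3\eta/4)n}<p^d .
\]
Apply Lemma~\ref{code}. Moving an alternative to another gap reverses its comparison with at least $s$ group members. So we obtain equivalent distributions at distance at least $(r+1)s/\binom n2$. This converges to $\eta^2/(4p)>0$ as $n$ grows.
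\end{proof}

\end{document}
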